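# Quantum Multibaker Maps: Escape and Localization at Every Value of Planck's Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum multibaker maps (QMB) with any even number $N=1/h$ of states per cell. For $N=2$, Wójcik and Dorfman found that a uniform chain of $L$ cells empties at the rate $2\pi^2/L^3$, and observed that random phases localize the eigenstates. We prove extensions of both findings to every even $N$. The escape rate of a uniform chain is of exact order $L^{-2\lfloor m/2\rfloor-1}$, where $m$ is the highest order of a stationary point of its bands. This law holds for every multichannel quantum walk whose coin has invertible blocks. For the QMB we show that $m=2$ for almost all phases, and we determine the coefficient of $L^{-3}$ as a quasi-periodic function of $L$. For the random QMB, two arbitrarily weak random phases per cell localize all channels, and the escape rate is exponentially small.

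## I. Introduction

Interference can change the transport properties of a classically chaotic system completely. Diffusion gives way to ballistic motion in a periodic medium, and in one dimension it is usually stopped by disorder. Quantized maps are useful for studying these effects, since their classical dynamics can be solved and their propagators are explicit.

The multibaker map is a chain of baker maps that realizes a random walk deterministically. Wójcik and Dorfman [1] quantized it, starting from the quantum baker map [2]. Each cell then carries $N=1/h$ states and two free phases. The phases are equal in all cells of the *uniform* model and independent in the *random* model. For $N=2$ they obtained the sub-diffusive escape rate $2\pi^2/L^3$ and steady states with density of order $L^2$, and they gave numerical evidence of localization. They left the multichannel case $N>2$ open. Their later work [3] treats the mean square displacement of the uniform chain.

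Several related results are known for periodic chains. Kuklinski [4] extended the cubic law to general two-state coins. Barra and Gaspard, Klopp, and Trinh [5] studied resonances of periodic systems with one channel. In optics, fifth-power lifetimes at quartic band edges go back to Figotin and Vitebskiy [6], and cubic laws have been reported at stationary inflection points [7]. Zhang and Mølmer [8] related the decay exponent of atomic arrays to the order of a band extremum. These works suggest the exponents found below. Determining an escape rate, however, requires control of all the eigenvalues, including those near band crossings and near edges embedded in other bands.

For random chains, dynamical localization is known for two-state walks [9]. The multichannel results closest to ours assume much more randomness than the QMB has. They use an independent phase on every link [10], or Haar-distributed matrices in every cell [11,12], and the localization theorem of [12] also assumes weak reflection. The QMB has two random numbers per cell, however large $N$ is.

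We prove the following for every even $N$.

1. For all phases, the escape rate and the inverse of the longest dwell time of the uniform chain are of exact order $L^{-2\lfloor m/2\rfloor-1}$, Eq. (17).
2. For almost all phases $m=2$, and the coefficient of $L^{-3}$ is given by Eq. (22).
3. The random chain is exponentially dynamically localized, Eq. (27), and its escape rate is exponentially small, Eq. (28).

Section II recalls the classical model and Section III sets up the quantum one. Section IV treats the uniform chain and Section V the random chain. Section VI summarizes. The algebraic arguments that use the specific form of the baker map are in the appendices.

## II. The classical multibaker map

The map acts on a row of unit squares by
$$
(n,x,y)\mapsto\begin{cases}(n+1,\,2x,\,y/2),&x<1/2,\\ (n-1,\,2x-1,\,(y+1)/2),&x\ge 1/2.\end{cases}
$$
The cell index performs a simple random walk. A chain of $L$ cells with absorbing ends has the escape rate [1]
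$$
\gamma_{\rm class}=-\log\cos\frac{\pi}{L+1}\approx\frac{\pi^2}{2L^2}.\tag{1}
$$
Between two reservoirs the steady density is linear in $n$, and so stays bounded as $L\to\infty$.

## III. Quantum multibaker map: the general model

Throughout, $c$ and $C$ are positive constants independent of $L$. They may depend on $N$ and on the phases or their distribution. We write $X\asymp Y$ if $cY\le X\le CY$ for all large $L$.

### A. Propagator and transfer matrix

Put $N=2M$ and $\zeta^x=e^{2\pi ix/N}$. The phases $q,p$ of a cell enter through the Fourier matrices $(G_N)_{Kl}=N^{-1/2}e^{-2\pi i(K+p)(l+q)/N}$. In the momentum representation, cell $n$ has the state $\psi_n=(b_n,t_n)\in\mathbb C^M\oplus\mathbb C^M$. The propagator $U$ applies the coin
$$
S=\begin{pmatrix}G_M&0\\0&G_M\end{pmatrix}G_N^{-1}=\begin{pmatrix}A&B\\B'&D\end{pmatrix}
$$
to $\psi_n$, and sends the two halves of the result to $b_{n+1}$ and $t_{n-1}$. For $\alpha\in\{0,1\}$, $0\le j<M$ and $0\le K<N$,
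$$
S_{\alpha M+j,K}=\frac{e^{i\pi\alpha(K+p)}}{\sqrt{MN}}\sum_{l=0}^{M-1}\zeta^{(K-2j-p)(l+q)}.\tag{2}
$$
Up to unitary factors and a constant, each block is a Vandermonde matrix with distinct nodes. So all four blocks are invertible, and their singular values do not depend on the phases.

For $\lambda\ne0$, the equation $\lambda(b_{n+1},t_{n-1})=S\psi_n$ is equivalent to $w_{n+1}=Tw_n$, where $w_n=(b_n,t_{n-1})$ is the amplitude on the bond between cells $n-1$ and $n$, and
$$
T=\begin{pmatrix}\lambda^{-1}(A^*)^{-1}&BD^{-1}\\-D^{-1}B'&\lambda D^{-1}\end{pmatrix},\qquad \det T=\frac{\det A}{\det D}=e^{-i\pi M(q+p+M)}.\tag{3}
$$
The last equality follows from $(G_N^{-1})_{M+l,M+k}=e^{i\pi(k+l+q+p+M)}(G_N^{-1})_{lk}$. For $|\lambda|=1$, $T$ preserves the current $\langle w,Jw\rangle$, where $J=\mathrm{diag}(1,-1)$.

### B. Open chains

Let $U_L$ be the compression of $U$ to the cells $0,\dots,L-1$. Every $w_0$ generates a solution $\psi$ on these cells. Its incoming amplitude is $a=(b_0,t_{L-1})$, and we put $\beta^2=|w_0|^2+|w_L|^2$. If $\iota$ embeds $a$ in the chain, then
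$$
(\lambda-U_L)\psi=\lambda\iota a,\qquad U_LU_L^*=1-\iota\iota^*.\tag{4}
$$
Summing the unitarity relations of the cells gives
$$
(1-|\lambda|^2)\|\psi\|^2=|\lambda|^2(\beta^2-2|a|^2).\tag{5}
$$
Solutions with $a=0$ are eigenstates of $U_L$. Since $\beta\neq0$ for a nonzero solution, all eigenvalues $\lambda_j$ lie inside the unit circle, as in [1]. Solutions with $|\lambda|=1$ are steady states, and have $\beta^2=2|a|^2$. The escape rate and the longest dwell time are
$$
\gamma_L=-2\log\max_j|\lambda_j|,\qquad \tau_L=\max_{\text{steady states}}\frac{\|\psi\|^2}{|a|^2}.\tag{6}
$$

They are connected by the usual expression for the time delay as a sum over resonances. For $|\lambda|=1$, put $X=\bar\lambda U_L$ in the identity
$$
(1-X)^{-1}(1-XX^*)(1-X^*)^{-1}=(1-X)^{-1}+(1-X^*)^{-1}-1 .
$$
By (4), the trace of the left side is the squared Hilbert–Schmidt norm of the map $a\mapsto\psi$. Hence
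$$
\tau_L\le\max_{|\lambda|=1}\sum_j\frac{1-|\lambda_j|^2}{|\lambda-\lambda_j|^2}\le\max_{|\lambda|=1}\sum_j\frac{2}{|\lambda-\lambda_j|}.\tag{7}
$$

## IV. Uniform quantum multibaker

Except where Appendix A is invoked, this section uses only that $S$ is unitary with four invertible blocks.

### A. Closed, periodic case

On Bloch waves $\psi_n=e^{ikn}v$ the propagator acts as $U(k)=\mathrm{diag}(e^{-ik},e^{ik})S$. By Rellich's theorem [13],
$$
U(k)=\sum_je^{i\omega_j(k)}\Pi_j(k),
$$
where the distinct bands $e^{i\omega_j}$ and their orthogonal projections $\Pi_j$ are analytic on the real line. The shift $k\to k+2\pi$ permutes them. No band is constant, because $e^{ik}$ is an eigenvalue of $T$ at $\lambda=e^{i\omega_j(k)}$, and $T$ has at most $N$ eigenvalues.

The *order* of a point on a band is the order of the first nonvanishing derivative of $\omega_j$ there. Let $m$ be the largest order that occurs, and put
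$$
r=\lfloor m/2\rfloor,\qquad \nu=2r+1.\tag{8}
$$
Appendix A proves that *the QMB has $m=2$, for every even $N$, whenever $e^{2\pi iq}$ and $e^{2\pi ip}$ are algebraically independent.* This covers almost all phases. By the Lindemann–Weierstrass theorem, an example is $q=1/(2\pi)$, $p=\sqrt2/(2\pi)$.

The propagator $V_L$ of a ring of $L$ cells has the eigenvalues $e^{i\omega_j(2\pi l/L)}$. On each of its finitely many monotone pieces in $[0,2\pi]$, a band satisfies $|\omega_j(k)-\omega_j(k')|\ge c|k-k'|^m$. Therefore, for $|\lambda|=1$,
$$
\#\{\text{eigenvalues of }V_L\text{ within }\epsilon\text{ of }\lambda\}\le C(1+L\epsilon^{1/m}).\tag{9}
$$

### B. Open case: absorbing boundary conditions

We first bound all lifetimes from above. Following Mourre's method [14], we construct an observable that changes monotonically under $U$.

Let $2\pi Q$ be a common period of the $\omega_j'$ and $\Pi_j$, with $Q$ an integer. Choose a real trigonometric polynomial $g_j$ of this period whose zeros are simple and are exactly the sign changes of $\omega_j'$, with $g_j\omega_j'\ge0$. At a point of order $m'$ the product $g_j\omega_j'$ vanishes to order $2\lfloor m'/2\rfloor\le2r$. Define the $2\pi$-periodic analytic matrix
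$$
\Gamma(k)=\sum_{l=0}^{Q-1}\sum_j(g_j\Pi_j)(k+2\pi l),
$$
which commutes with $U(k)$.

On $\hat\psi(k)=\sum_n\psi_ne^{-ikn}$, position acts as $i\partial_k$. Its band-diagonal part is
$$
\tilde X=\sum_j\Pi_j\,i\partial_k\,\Pi_j=i\partial_k+i\sum_j\Pi_j\Pi_j',
$$
where the last sum is also $2\pi$-periodic. It satisfies $U^*\tilde XU=\tilde X-\sum_j\omega_j'\Pi_j$. For $Y=\tilde X\Gamma$ we obtain
$$
Y-U^*YU=\sum_{l,j}(g_j\omega_j'\Pi_j)(k+2\pi l)\ \ge\ \sum_jg_j\omega_j'\Pi_j.\tag{10}
$$
By analyticity there is a $\delta>0$ such that the matrix elements of $Y$ between cells $n,n'\in[-1,L]$ are bounded by $CLe^{-2\delta|n-n'|}$.

Next, every solution with $\frac12\le|\lambda|\le1$ obeys
$$
|w_n|\le C\beta\,e^{\delta\min(n,L-n)}.\tag{11}
$$
To see this, choose $\rho\in(1,e^\delta)$ that is not the modulus of an eigenvalue of $T$. Let $P_<$ and $P_>$ be the spectral projections of $T$ inside and outside the circle of radius $\rho$. Then $w_n=T^nP_<w_0+T^{n-L}P_>w_L$ is bounded by $C\rho^n\beta$. The contour integrals for these matrices make the bound locally uniform in $\lambda$, and compactness makes it uniform. The other end is treated in the same way.

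Now let $\psi$ be a steady state, or an eigenstate with $|\lambda|\ge\frac12$, extended by zero outside the chain. Then $U\psi=\lambda\psi+f$, where $f$ is supported in the cells $-1,0,L-1,L$ and $\|f\|\le\beta$. Thus
$$
\langle\psi,(Y-U^*YU)\psi\rangle=(1-|\lambda|^2)\langle\psi,Y\psi\rangle-\bar\lambda\langle\psi,Yf\rangle-\lambda\langle f,Y\psi\rangle-\langle f,Yf\rangle .
$$
The first term is $O(L\beta^2)$ by (5), and the others are $O(L\beta^2)$ by (11). Hence
$$
\sum_j\int_0^{2\pi}g_j\omega_j'\,|\Pi_j\hat\psi|^2\,dk\le CL\beta^2.\tag{12}
$$

Since $|\hat\psi(k)|^2\le L\|\psi\|^2$, at most half of the weight of $\hat\psi$ lies within $c/L$ of the stationary momenta, if $c$ is small. Elsewhere every $g_j\omega_j'$ is at least $cL^{-2r}$. So (12) gives $\|\psi\|^2\le CL^\nu\beta^2$, and by (5),
$$
\gamma_L\ge cL^{-\nu},\qquad \tau_L\le CL^{\nu}.\tag{13}
$$

### C. Steady state solution

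We now construct steady states that attain the second bound. For $m=1$ a Bloch wave does so.

For $m\ge2$, take a point $k_0$ of order $m$. Introduce an analytic coordinate $\kappa$, real for real $k$, such that
$$
\omega(k)-\omega(k_0)=\pm\kappa^m,\qquad k(\kappa)=k_0+\sigma\kappa+O(\kappa^2),\qquad\sigma>0.
$$
Let $v(\kappa)\ne0$ be an analytic eigenvector of this band. For $\kappa=x/(\sigma L)$ with $x>0$, the sum over $m$-th roots of unity
$$
\psi_n=\sum_{\eta^m=1}a_\eta\,e^{ink(\eta\kappa)}v(\eta\kappa),\qquad\sum_\eta|a_\eta|^2=1,
$$
is a steady state. If $x$ stays in a compact subset of $(0,\infty)$, then
$$
\psi_n=e^{ik_0n}v(0)\sum_\eta a_\eta e^{i\eta xn/L}+O(1/L).
$$
Linear independence of the exponentials gives $\|\psi\|^2\ge cL$.

Put $\vartheta_\eta=L[k(\eta\kappa)-k_0]$ and impose the $2r$ conditions
$$
\sum_\eta a_\eta\eta^l=\sum_\eta a_\eta\eta^le^{i\vartheta_\eta}=0,\qquad 0\le l<r.\tag{14}
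$$
A Taylor expansion in $\eta\kappa$ then shows that $\psi_{-1},\psi_0,\psi_{L-1},\psi_L$ are $O(L^{-r})$. Hence $\beta=O(L^{-r})$.

For $m=2r+1$ there are more unknowns than conditions, and we take $x=1$. For $m=2r$ we need a real zero of the determinant $\Delta_L(x)$ with rows $(\eta^le^{\mp i\vartheta_\eta/2})_\eta$. Since $\overline{\vartheta_\eta}=\vartheta_{\bar\eta}$, complex conjugation only permutes its rows and columns. So $\Delta_L$ is real, up to a fixed factor $i$.

As $L\to\infty$, $\vartheta_\eta\to\eta x$ locally uniformly. Laplace's expansion gives
$$
\Delta_\infty(x)=\sum_{|I|=r}c_I\exp\Big(ix\sum_{\eta\in I}\eta\Big),
$$
where each $c_I$ is, up to sign, a product of two nonzero Vandermonde determinants. For large $x$ two terms dominate. In them $I$ consists of the roots in the lower half plane and one of $\pm1$. Therefore
$$
\Delta_\infty(x)=e^{\xi x}\left[c_+e^{ix}+c_-e^{-ix}+o(1)\right]
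$$
with $\xi$ real, and $\Delta_\infty$ has opposite signs at two positive points. For large $L$ the same is true of $\Delta_L$, which then vanishes between them. In all cases,
$$
\tau_L\ge cL^{\nu}.\tag{15}
$$

### D. The escape exponent

A long dwell time does not immediately give a slow eigenvalue, because the sum in (7) has $NL$ terms. We therefore count the eigenvalues near a point $\lambda$ of the unit circle.

Let $0<\epsilon\le4$ and $z=(1+\epsilon)\lambda$. For a contraction $X$ with eigenvalues $x_j$,
$$
\mathrm{Re}\,\mathrm{tr}\,[2z(z-X)^{-1}-1]=\sum_j\frac{|z|^2-|x_j|^2}{|z-x_j|^2}.
$$
For $X=V_L$, Eq. (9) and a dyadic summation bound this by $C\epsilon^{-1}(1+L\epsilon^{1/m})$. The resolvents of $U_L$ and $V_L$ differ by a matrix of rank at most $N$ and norm at most $2/\epsilon$, so the same bound holds for $U_L$. All terms are positive, and an eigenvalue within $\epsilon$ of $\lambda$ contributes at least $1/(2\epsilon)$. Hence
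$$
\#\{j:|\lambda_j-\lambda|\le\epsilon\}\le C(1+L\epsilon^{1/m}).\tag{16}
$$

Let $d=1-\max_j|\lambda_j|$ and $m\ge2$. Summing (7) over the scales $\epsilon=2^ld$, and using (15) and (16), we find
$$
cL^\nu\le d^{-1}+L\,d^{-(m-1)/m}.
$$
Since $\nu\ge m$, we have $(\nu-1)m/(m-1)\ge\nu$. Whichever term on the right is larger, it follows that $d\le CL^{-\nu}$.

For $m=1$, note that on the interior bonds $U_L$ acts as $B\oplus S\oplus\dots\oplus S\oplus B'$ followed by a permutation. The product of its $N(L-1)$ nonzero eigenvalues thus has modulus $|\det BB'|$, which gives $d\le C/L$.

Together with (13), this proves the first result. *For every even $N$ and all phases,*
$$
\gamma_L\asymp\frac1{\tau_L}\asymp L^{-2\lfloor m/2\rfloor-1}.\tag{17}
$$

### E. The coefficient of the cubic law

Let $m=2$. We call the value of a band at a stationary point an *edge*, even if it lies inside another band.

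Consider normalized eigenstates with $1-|\lambda|=O(L^{-3})$, so that $\beta^2=O(L^{-3})$. By (12), half of the weight of $\hat\psi$ lies on pairs $(j,k)$ with $k$ within $C/L$ of a stationary point of $\omega_j$. For one such pair $|\Pi_j\hat\psi(k)|^2\ge cL$. But $(e^{i\omega_j(k)}-\lambda)\Pi_j\hat\psi=\Pi_j\hat f=O(\beta)$. So $\lambda$ lies within $O(L^{-2})$ of an edge.

Fix an edge $e^{i\omega_0}$. List, with multiplicity, the real momenta modulo $2\pi$ at which a band takes this value. Denote the stationary ones by $k_j$ and the others by $k_l$. Let $u_j,u_l$ be the bond vectors $w_0$ of the corresponding Bloch waves, chosen analytically in $k$, and put $\dot u_j=-i\,\partial_ku_j$. At the edge,
$$
Tu_l=e^{ik_l}u_l,\qquad Tu_j=e^{ik_j}u_j,\qquad T\dot u_j=e^{ik_j}(\dot u_j+u_j).
$$
The determinants of $e^{ik}-T$ and $\lambda-U(k)$ agree up to a nonvanishing factor. Hence these vectors form a basis of the spectral subspace of $T$ for the unit circle. Let $E_<$ and $E_>$ be the contracting and expanding subspaces.

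Consider the vectors
$$
\begin{aligned}
w_0&=\sum_j[\varphi_j(0)u_j+\varphi_j'(0)\dot u_j]+\sum_la_lu_l+e_<,\\
w_L&=\sum_je^{ik_jL}[\varphi_j(L)u_j+\varphi_j'(L)\dot u_j]+\sum_le^{ik_lL}a_lu_l+e_>,
\end{aligned}\tag{18}
$$
with $e_<\in E_<$ and $e_>\in E_>$. Regard the $\varphi_j'$ as given. The absorbing conditions $b_0=t_{L-1}=0$ are then $N$ linear equations for the $N$ unknowns $\varphi_j(0),\varphi_j(L),a_l,e_<,e_>$. They depend on $L$ only through the phases $e^{ik_jL},e^{ik_lL}$. Let $\theta_L$ collect these phases for all edges, and let $\mathbb T$ be the closure of the sequence $\theta_L$. It is a compact group, and each of its points is a limit of $\theta_L$ along some sequence $L\to\infty$.

The system is invertible for every $\theta\in\mathbb T$. Indeed, invariance of the current under $T$ has three consequences:

- each of $E_<$, $E_>$ is $J$-orthogonal to itself and to all $u_j,u_l$;
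- eigenvectors with different momenta are $J$-orthogonal;
- $u_j$ is $J$-orthogonal to every eigenvector $u$ of the same momentum, since $\langle Tu,JT\dot u_j\rangle=\langle u,J\dot u_j\rangle$.

So if all $\varphi_j'$ vanish, $w_0$ and $w_L$ carry the same current. The absorbing conditions make these currents $-|w_0|^2$ and $|w_L|^2$. Both vectors therefore vanish, and so do all the unknowns. Solving the system defines a matrix $R$, continuous on $\mathbb T$, by
$$
(\varphi_j(0),\varphi_j(L))_j=R(\theta)\,(\varphi_j'(0),\varphi_j'(L))_j.\tag{19}
$$

Now take $\lambda=e^{i\omega}$ with $\omega-\omega_0=O(L^{-2})$. Each $k_j$ splits into $\bar k_j\pm\kappa_j$, where $\bar k_j$ and $\kappa_j^2$ are analytic in $\omega$ and real for real $\omega$, and
$$
\kappa_j^2=2(\omega-\omega_0)/\omega_j''+O(L^{-4}).
$$
Here $\omega_j''$ is the curvature of the band at $k_j$. Write the two eigenvectors as $u_j\pm i\kappa_j\dot u_j$, which continues $u_j,\dot u_j$ analytically in $\omega$. Their contribution to $w_n$ is exactly
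$$
e^{i\bar k_jn}[\varphi_j(n)u_j+\varphi_j'(n)\dot u_j],\qquad \varphi_j''=-\kappa_j^2\varphi_j .
$$
The phases accumulated across the chain change by $O(1/L)$, and the evanescent modes couple the two ends exponentially weakly. Thus $\lambda$ is an eigenvalue exactly when a nonzero $\varphi$ satisfies (19), with $R$ replaced by a matrix $R(\theta_L)+O(1/L)$ that is analytic in $\omega$. The differential equation gives the second relation
$$
\begin{pmatrix}\varphi_j'(0)\\ \varphi_j'(L)\end{pmatrix}=\frac{\kappa_j}{\sin\kappa_jL}\begin{pmatrix}-\cos\kappa_jL&1\\-1&\cos\kappa_jL\end{pmatrix}\begin{pmatrix}\varphi_j(0)\\ \varphi_j(L)\end{pmatrix}.\tag{20}
$$
The denominator is nonzero at an eigenvalue, since $\omega$, and hence $\kappa_j^2$, is not real there.

Call $E$ a *level* if $E=\pi^2n^2\omega_j''/2$ for some $j$ and some integer $n\ge1$. Let $\Sigma_E$ be the block-diagonal matrix whose $j$-th block is
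$$
2E\begin{pmatrix}-1&(-1)^n\\-(-1)^n&1\end{pmatrix}\tag{21}
$$
if such an $n$ exists for this $j$, and zero otherwise. Put $\omega=\omega_0+E/L^2+z/L^3$. Then the matrices in (20) tend to the blocks of $\Sigma_E/z$, locally uniformly for $z\ne0$.

Let $L\to\infty$ with $\theta_L\to\theta$. The eigenvalue condition tends to $\det[1-R(\theta)\Sigma_E/z]=0$. By Hurwitz's theorem, every nonzero eigenvalue $z$ of $R(\theta)\Sigma_E$ gives an eigenvalue of $U_L$ with decay rate $(2\,\mathrm{Im}\,z+o(1))/L^3$.

Conversely, take the slowest eigenvalue of $U_L$. Pass to a subsequence on which its edge is fixed and $L^2(\omega-\omega_0)$ tends to some $E$. If $E$ were not a level, or if $|z|\to\infty$, the matrices in (20) would tend to zero, and (19) would force $\varphi=0$. So $z$ stays bounded. Its limit points are nonzero by (13), and are eigenvalues of $R(\theta)\Sigma_E$.

We have shown that $L^3\gamma_L\to F(\theta)$ along every sequence with $\theta_L\to\theta$, where $F$ is defined below. A diagonal argument then shows that $F$ is continuous. *Whenever $m=2$, and so for every even $N$ and almost all phases,*
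$$
\gamma_L=\frac{F(\theta_L)+o(1)}{L^3},\qquad F(\theta)=2\min\,\mathrm{Im}\,z>0,\tag{22}
$$
*where the minimum is over all edges, all levels $E$, and all nonzero eigenvalues $z$ of $R(\theta)\Sigma_E$.*

As a check, take $N=2$ and $q=p=0$. At the edge $\omega_0=\pi/4$ we have $\omega''=-1$, $u=(1,1)$ and $\dot u=(-i/2,i/2)$. Then $R=\mathrm{diag}(i/2,-i/2)$ and $z=-2iE=i\pi^2n^2$. The other edges give the same imaginary parts by symmetry, so $F=2\pi^2$, as in [1].

## V. Random quantum multibaker

Now let the pairs $(q,p)$ in different cells be independent and identically distributed. We assume only that the support of their law has positive Lebesgue measure. The uniform law on an arbitrarily small square is an example.

### A. Lyapunov exponents

For $|\lambda|=1$, Eq. (3) shows that $\hat T=e^{i\pi(q+p+M)/2}T$ lies in $SU(M,M)$. Appendix C proves that *for every such $\lambda$, the support of $\hat T$ generates a Zariski dense subsemigroup of $SU(M,M)$.*

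We use two standard facts on products of bounded, independent, identically distributed matrices ([15], Theorems 10.9 and 4.28).

1. For a Zariski dense law on a real semisimple group, the Lyapunov vector lies in the open Weyl chamber (Guivarc'h–Raugi, Goldsheid–Margulis).
2. In an irreducible representation, $n^{-1}\mathbb E\log|g_n\cdots g_1v|$ tends to the top exponent uniformly over unit vectors $v$ (Furstenberg–Kifer).

By the first fact, the exponents $\pm\Lambda_j$ of the transfer matrices satisfy
$$
\Lambda_1(\lambda)>\dots>\Lambda_M(\lambda)>0\qquad(|\lambda|=1).\tag{23}
$$

The second fact applies to every exterior power $\wedge^l\mathbb C^N$. Let $\Phi_n$ be the transfer matrix of $n$ cells, and fix $\lambda_0$ and $\epsilon>0$. Choose a block length at which the mean growth rate of every vector is within $\epsilon/4$ of its limit at $\lambda_0$. By continuity it stays within $\epsilon/2$ for $\lambda$ near $\lambda_0$. Azuma's inequality, applied to successive blocks and to each vector of a basis, gives for these $\lambda$
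$$
\mathbb P\Big\{\Big|\log\|\wedge^l\Phi_n(\lambda)\|-n\sum_{j\le l}\Lambda_j(\lambda_0)\Big|>\epsilon n\Big\}\le Ce^{-cn}.\tag{24}
$$

### B. Localization

Consider the cells $x-n,\dots,x+n-1$. By (4), a steady state has $w_x=\mathcal R_{x,n}(\lambda)a$, where $a$ is the amplitude entering this segment. The matrix $\mathcal R_{x,n}$ is rational in $\lambda$, has degree $O(n)$, and has no poles on the unit circle.

If $\Phi\in U(M,M)$ has singular values $e^{\pm x_j}$, its diagonal blocks have singular values $\cosh x_j$. The transmission matrices $\Phi_{tt}^{-1}$ and $(\Phi_{bb}^*)^{-1}$ therefore have norm at most $2\|\wedge^{M-1}\Phi\|/\|\wedge^M\Phi\|$. Also, $|\det\Phi_{tt}|$ is within a factor $2^M$ of $\|\wedge^M\Phi\|$.

Let $\Phi^-$ and $\Phi^+$ belong to the left and right halves of the segment. With $w_x=(b,t)$,
$$
b=(\Phi^{-*}_{bb})^{-1}b_{x-n}+r_-t,\qquad t=(\Phi^+_{tt})^{-1}t_{x+n-1}+r_+b .
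$$
The reflection matrices $r_-=\Phi^-_{bt}(\Phi^-_{tt})^{-1}$ and $r_+=-(\Phi^+_{tt})^{-1}\Phi^+_{tb}$ are contractions, and
$$
(\Phi^+\Phi^-)_{tt}=\Phi^+_{tt}(1-r_+r_-)\Phi^-_{tt}.
$$
Apply (24) to $\Phi^-$, $\Phi^+$ and their product. Outside an exponentially unlikely event, $|\det(1-r_+r_-)|\ge ce^{-4\epsilon n}$. Since $\|1-r_+r_-\|\le2$, the inverse has norm at most $Ce^{4\epsilon n}$. Hence $\|\mathcal R_{x,n}\|\le Ce^{-(\Lambda_M(\lambda_0)-6\epsilon)n}$.

Covering the circle by finitely many neighborhoods, we find a $c_0>0$ such that
$$
\mathcal B_{x,n}=\{\lambda:\|\mathcal R_{x,n}(\lambda)\|_{HS}\ge e^{-c_0n}\}
$$
contains any given point of the circle with probability at most $Ce^{-cn}$.

We exclude double resonances by an argument of Macera and Sodin [16]. The closed set $\mathcal B_{x,n}$ has $O(n)$ boundary points. If two such sets meet, then either both are the whole circle, or one contains a boundary point of the other. For $|x-y|\ge2n$ they are independent, so
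$$
\mathbb P\{\mathcal B_{x,n}\cap\mathcal B_{y,n}\ne\emptyset\}\le Cne^{-cn}.\tag{25}
$$

Let $P_x$ project on the bond $x$, and let $\mathsf E$ be the spectral measure of $U$ on the infinite chain. If $P$ projects on the segment, then $PU=U_{2n}P+\iota\iota^*U$. So $P\,d\mathsf E(\lambda)$ obeys (4), and $P_x\,d\mathsf E=\mathcal R_{x,n}\iota^*\,d\mathsf E$. Since $\iota$ has rank $N$,
$$
\|P_x\mathsf E(\mathcal B_{x,n}^{\,c})\|_{HS}^2\le Ne^{-2c_0n}.\tag{26}
$$

Take $n=\lfloor|x-y|/2\rfloor$ and a Borel function with $|f|\le1$, and split $f$ into its parts on $\mathcal B_{x,n}$ and on the complement. If the two resonant sets are disjoint, (26) at $x$ and at $y$ gives $\|P_xf(U)P_y\|\le2\sqrt Ne^{-c_0n}$. With (25), this proves that *for every even $N$,*
$$
\mathbb E\sup_{|f|\le1}\|P_xf(U)P_y\|\le Ce^{-c|x-y|}.\tag{27}
$$

Taking $f(U)$ to be a power of $U$, we see that an initially localized state almost surely stays exponentially localized for all time. Its orbit is precompact, so the spectrum is pure point. An eigenfunction cannot have $w_0=0$, so each eigenspace is the range of $\mathsf E(\{\lambda\})P_0$. Hence all eigenfunctions decay exponentially.

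### C. Open case

Take $x=\lfloor L/2\rfloor$ and $n=\lfloor L/4\rfloor$. By (25) and the Borel–Cantelli lemma, $\mathcal B_{x,n}$ almost surely misses $\mathcal B_{0,n}\cup\mathcal B_{L,n}$ for all large $L$. Sum over an orthonormal basis of eigenfunctions with eigenvalues in $\mathcal B_{x,n}$. By (26),
$$
\sum|w_x|^2\ge N(1-e^{-2c_0n}),\qquad \sum\beta^2\le2Ne^{-2c_0n}.
$$
Each eigenfunction restricts to a steady state of the open chain, so $\tau_L\ge ce^{2c_0n}$. Equation (7) gives $1-\max_j|\lambda_j|\le2NL/\tau_L$. In the other direction, boundedness of $T$ gives $\|\psi\|^2\le e^{CL}\beta^2$ for $\frac12\le|\lambda|\le1$, and we use (5). Thus *almost surely, for all large $L$,*
$$
e^{-CL}\le\gamma_L\le e^{-cL}.\tag{28}
$$

## VI. Summary of results and discussion

The phenomena found in [1] at $h=1/2$ persist at every $h=1/N$ with $N$ even. For almost all phases, the uniform chain empties at a rate of order $L^{-3}$, and has steady states whose mean density is of order $L^2$ times the incoming density. The new feature of several channels is that propagating modes can connect the two ends at the frequency of an edge, so that the phases $e^{ik_lL}$ enter the coefficient (22). With random phases the chain is localized however weak the disorder. In neither model does the classical law (1) hold as $L\to\infty$ at fixed $N$.

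Several questions remain open. We have not determined whether exceptional phases with $m\neq2$ occur in the QMB, or for which $N$ the function $F$ is nonconstant. The exponential rates in (27) and (28) are not sharp. Our constants are not uniform in $N$, so they do not locate the crossover to classical diffusion.

## Appendix A: The stationary points are quadratic for almost all phases

Put $s=\zeta^{-p}$ and $\varrho=\zeta^{-q}$, and assume that they are algebraically independent. Sum the geometric series in (2) and expand in principal minors. This gives
$$
\det[1-U(k)/\lambda]=P(x,y)=\sum_Ix^{a(I)}y^{b(I)}\varrho^{\,j(I)}\det\mathcal E_{I,I},
$$
where
$$
\mathcal E_{\alpha M+j,K}=(-1)^{\alpha K}\,\frac{1-(-1)^Ks^M}{1-s\zeta^{K-2j}}.
$$
Here $x$ and $y$ are nonzero constant multiples of $e^{-ik}/\lambda$ and $e^{ik}/\lambda$. The set $I$ has $a(I)$ indices $\alpha M+j$ with $\alpha=0$ and $b(I)$ with $\alpha=1$, and $j(I)$ is the sum of their $j$'s.

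Let $\partial=x\partial_x-y\partial_y$, which is $i\partial_k$ at fixed $\lambda$. We prove two statements about points with $xy\neq0$:

(i) the equations $P=\partial P=\partial^2P=0$ have no solution;

(ii) the curve $P=0$ has fewer than $M$ singular points.

**These statements imply $m=2$.** Statement (i) gives $m\le2$, and shows that three bands never meet. Suppose that $m=1$, and count bands with multiplicity. Since $\det U(k)$ is constant, there are both increasing and decreasing bands. Over one period their total winding numbers are $W$ and $-W$, for some integer $W\ge1$. The ratios of an increasing to a decreasing band all move counterclockwise, with total winding number $NW$. So there are at least $N$ crossing points $(k,\lambda)$. Each is a singular point, and $(k,\lambda)\mapsto(x,y)$ is two-to-one. This contradicts (ii).

**Leading forms.** The number of solutions of a polynomial system is the same in every algebraically closed field containing its coefficients. We may therefore treat $\varrho$ as a formal variable and take $x,y$ to be Puiseux series in it, as in tropical geometry [17]. Write $\operatorname{val}$ for the lowest exponent of such a series.

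Let $I_{ab}=\{0,\dots,a-1\}\cup\{M,\dots,M+b-1\}$, and let $\mu_{ab}$ be the principal minor of $\mathcal E$ on $I_{ab}$. The coefficient of $x^ay^b$ in $P$ is
$$
\varrho^{\binom a2+\binom b2}\,[\mu_{ab}+O(\varrho)].
$$
Call $(a,b)$ *exceptional* if $M$ is even and $a=b$ is odd. Appendix B proves two facts.

(B1) If $a+b=a'+b'$ and $|a-a'|\le1$, the minor with rows $I_{ab}$ and columns $I_{a'b'}$ vanishes exactly when $M$ is even, $a=b$, and $a',b'$ are odd. In particular, $\mu_{ab}=0$ exactly at the exceptional points.

(B2) At an exceptional point, $\mu_{a-1,a}\,\mu_{a+1,a}\ne\mu_{a,a-1}\,\mu_{a,a+1}$.

Put $z=(\frac12-\operatorname{val}x,\frac12-\operatorname{val}y)$. Up to a common constant, the valuation of the $(a,b)$ term of $P$ is $\frac12|(a,b)-z|^2$. At an exceptional point it is at least $1$ more. An exceptional term is never leading, because for one of its four neighbors this quadratic is larger by at most $\frac12$.

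The leading terms thus correspond to the non-exceptional points nearest to $z$. These points form a face of the Delaunay subdivision of the non-exceptional points of $\{0,\dots,M\}^2$. The two-dimensional faces are unit squares, except that the four squares around an exceptional point are replaced by a diamond and four corner triangles. We call the sum of the leading terms the *leading form*.

**Proof of (i).** Let $P_d$ collect the terms with $a-b=d$. The equations read $\sum_dd^{\,l}P_d=0$ for $l=0,1,2$. By Vandermonde's determinant, unless all $P_d$ vanish, at least four of them must attain the least valuation.

A face involves at most three values of $d$. So, for each $d$, the corresponding part of the leading form must vanish, and none can be a single monomial. This leaves only a diamond, which (B2) excludes, or a side of a diamond parallel to $(1,1)$.

For the side joining $(a-1,a)$ to $(a,a+1)$ we have $z=(a-\xi,a+\xi)$ with $0<\xi<\frac12$. The point $(a-1,a+1)$ gives the unique leading term of $P_{-2}$, with valuation $(1-\xi)^2<1$. Every term with $d\notin\{-2,-1,1\}$ has valuation greater than $1$; for $d=0$ this uses that $(a,a)$ is exceptional. So at most three $P_d$ attain the minimum, a contradiction. The opposite side is symmetric.

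**Proof of (ii).** A singular point of $P$ gives a singular point of its leading form. This is impossible for a vertex, a side or a triangle, whose exponents are affinely independent. For a diamond, both parts $d=\pm1$ would vanish, contrary to (B2). For a square it requires
$$
\mu_{ab}\,\mu_{a+1,b+1}-\mu_{a+1,b}\,\mu_{a,b+1}=0.
$$
By the Desnanot–Jacobi identity, the left side is, up to sign, the product of the two minors with rows on one of $I_{a+1,b},I_{a,b+1}$ and columns on the other. By (B1), it vanishes only if $M$ is even and one of these two corners is $(n,n)$, with $n$ even and $0<n<M$. There are $M-2$ such squares.

For each of them, the leading form of $x^{-a}y^{-b}P$ is $c_0+c_1x+c_2y+c_3xy$ with $c_3\ne0$. Its gradient has one zero, which is nondegenerate. By Hensel's lemma the square accounts for at most one singular point. The total is at most $M-2$ for even $M$, and zero for odd $M$.

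## Appendix B: Minors of the baker coin

The factors $1-(-1)^Ks^M$ are nonzero and cancel from (B2), so we drop them. Put $Q_n(X)=\prod_{j<n}(1-s\zeta^{-2j}X)$.

**Proof of (B1).** Let $\ell=\min(a,b)$ and $\ell'=\max(a,b)$. Let $n_0$ and $n_1$ be the numbers of even and odd columns. Sums and differences of the rows $j$ and $M+j$, for $j<\ell$, give $\ell$ rows supported on each parity class. So the minor vanishes if $\min(n_0,n_1)<\ell$, that is, if $|n_0-n_1|>\ell'-\ell$. These two differences have the same parity. Moreover $|n_0-n_1|\le2$, with equality exactly when $M$ is even and $a',b'$ are odd. This gives precisely the stated case.

Now assume $n_0,n_1\ge\ell$. Call $X=\zeta^K$ a *node* if $K\in I_{a'b'}$. A relation among the rows gives polynomials $g,\tilde g$, of degrees less than $\ell,\ell'$, such that
$$
\tilde g+(-1)^K\chi g=0\quad\text{at every node},\qquad \chi=Q_{\ell'}/Q_\ell .
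$$
For $\ell=0$ this forces $\tilde g=0$, so let $\ell\ge1$. The system is square and its coefficients are polynomials in $s$. As $s$ is transcendental, it suffices to find one complex value of $s$ for which the only solution is zero.

Let $Z_0,Z_1$ be the monic polynomials whose roots are the even and odd nodes. Then $\tilde g+\chi g=Z_0g_0$ and $\tilde g-\chi g=Z_1g_1$, where
$$
\deg g_\sigma<\ell'-n_\sigma=n_{1-\sigma}-\ell,\qquad \chi\mid Z_0g_0-Z_1g_1 .
$$
By taking $s$ to be a power of $\zeta$, we can place the roots of $\chi$ on any window of $\ell'-\ell$ cyclically consecutive points of a parity class $\sigma$. Suppose the window contains exactly $n_\sigma-\ell$ nodes. Then $g_{1-\sigma}$ vanishes at these nodes, so it is zero. Next $g_\sigma$ vanishes at the other $\ell'-n_\sigma$ points, so it is zero too.

Sliding a window by one step changes its number of nodes by at most one. So a suitable window exists if the class contains a run of $n_\sigma-\ell$ nodes and a run of $\ell'-n_\sigma$ non-nodes.

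The half of the index range that has $\ell$ rows has at most $\ell+1$ consecutive nodes, hence at most $\ell$ in either class. The other half therefore contains the required run of nodes. That half has at most $M-\ell'+1$ non-nodes, so we can choose $\sigma$ with at most $M-\ell'$ of them in its class. The class has $M-n_\sigma$ non-nodes in all, so the half with $\ell$ rows contains a run of at least $\ell'-n_\sigma$.

**Proof of (B2).** Take the Schur complement of the invertible block $I_{a-1,a-1}$. The elimination proceeds separately on the even and odd columns. On the indices $a-1,\ a,\ M+a-1,\ M+a$ it therefore leaves a matrix of the form
$$
\begin{pmatrix}e_0&e_1&e_2&e_3\\f_0&f_1&f_2&f_3\\e_0&-e_1&e_2&-e_3\\f_0&-f_1&f_2&-f_3\end{pmatrix}.
$$
Put $\Delta=e_0f_2-e_2f_0$. After division by $\mu_{a-1,a-1}$, the minors $\mu_{a,a-1}$, $\mu_{a-1,a}$, $\mu_{a+1,a}$, $\mu_{a,a+1}$ equal $e_0$, $e_2$, $2e_1\Delta$, $2e_3\Delta$. They are nonzero by (B1), so we must show that $e_0/e_2\ne e_1/e_3$.

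On each parity class, the reduced row $a-1$ is a nonzero polynomial of degree at most $a-1$ divided by $Q_a(X)$. The polynomial vanishes at the $a-1$ eliminated nodes of the class. These come in pairs $\pm X$, so it is even. Hence $e_0/e_2$ and $e_1/e_3$ are the values of
$$
\frac{Q_a(-X)}{Q_a(X)}=1+2sX\sum_{j<a}\zeta^{-2j}+O(s^2)
$$
at $X=\zeta^{a-1}$ and $X=\zeta^a$. The sum is nonzero because $0<a<M$. The two values differ as rational functions of $s$, and therefore at every transcendental $s$.

## Appendix C: The group generated by the transfer matrices

Fix $|\lambda|=1$. Let $\mathcal G\subset SL_N(\mathbb C)$ be the Zariski closure of the semigroup generated by the support of $\hat T$. It is a group, with identity component $\mathcal G^0$. Since $SU(M,M)$ is a real form of $SL_N(\mathbb C)$, it suffices to prove $\mathcal G^0=SL_N(\mathbb C)$.

A polynomial vanishing on $\mathcal G$ gives an analytic function of $(q,p)$ that vanishes on a set of positive measure. So $\mathcal G$ contains $\hat T(q,p)$ for all real phases. By connectedness these matrices lie in one coset of $\mathcal G^0$.

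We use the following theorem [18]. *If a connected algebraic subgroup of $SL_N(\mathbb C)$ acts irreducibly, and is normalized by an invertible $g$ with $\operatorname{rank}(g-1)=1$, then it is $SL_N$, $SO_N$ or $Sp_N$.* Rank-one differences play a similar role in Goldsheid's work on strips [19].

**A rank-one element.** By (2), $S(1,0)-S(0,0)$ has entries $-2(-1)^\alpha/\sqrt{MN}$ for odd $K$ and zero for even $K$. It has rank one. The graph of $T$ is the graph of $S/\lambda$ with its coordinates permuted, so $T(1,0)-T(0,0)$ also has rank one. The matrix $g=T(0,0)^{-1}T(1,0)$ is a scalar multiple of an element of $\mathcal G$, and so normalizes $\mathcal G^0$.

**Irreducibility.** From now on put $p=\frac14$. Then $S(q+N)=-iS(q)$. Under this shift, $T_{bb}$ is multiplied by $-i$, $T_{tt}$ by $i$, and the off-diagonal part by $1$. Each of these three parts is thus a linear combination of the matrices $T(q+lN)$. Equation (2) also gives
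$$
A=\sum_dA_d\,\zeta^{(d-p)q}H_d,\qquad D=\sum_dD_d\,\zeta^{(d+M-p)q}H_d,\tag{C1}
$$
where the numbers $A_d,D_d$ are nonzero and $(H_d)_{jk}=\delta_{k,2j+d}$.

For any $v\ne0$, the vectors $H_dv$ span $\mathbb C^M$. Indeed, if the first nonzero entry of $v$ is at $k$, then that of $H_{k-2j}v$ is at $j$.

Let $V$ be invariant under $\mathcal G^0$. Then $V'=T(q)V$ does not depend on $q$, so each of the three parts of $T$ maps $V$ into $V'$. Since $T_{bb}\oplus T_{tt}$ is invertible, it follows that $V=V_b\oplus V_t$ and $V'=V_b'\oplus V_t'$. By (3), for all $q$,
$$
DV_t'=V_t,\qquad AV_b^\perp=V_b'^\perp .
$$
By (C1) and the spanning property, each of $V_b,V_t$ is $0$ or $\mathbb C^M$. The off-diagonal blocks of $T$ are invertible, which excludes the mixed cases. So $\mathcal G^0$ is irreducible.

**No invariant form.** For $M=1$ we are done, because $Sp_2=SL_2$ and $SO_2$ is reducible. Let $M\ge2$, and suppose that $\mathcal G^0$ preserves a nondegenerate bilinear form $\Omega$. Then $\Omega'=(\hat T^{\mathsf T})^{-1}\Omega\hat T^{-1}$ does not depend on $q$. Since $(\hat T^{\mathsf T})^{-1}=J\overline{\hat T}J$,
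$$
\Omega'T=e^{-i\pi(q+p+M)}J\overline TJ\,\Omega .
$$
Extract the part that is multiplied by $-i$ under $q\to q+N$:
$$
\Omega'(T_{bb}\oplus0)=e^{-i\pi(q+p+M)}(0\oplus\overline T_{tt})\,\Omega .
$$
Thus $\Omega'_{bb}=\Omega_{tt}=0$, so $\Omega'_{tb}$ and $\Omega_{tb}$ are invertible. The remaining block gives $D=\zeta^{Mq}K_1A^{\mathsf T}K_2$, with invertible $K_1,K_2$ independent of $q$. By (C1), $H_d$ is then a nonzero multiple of $K_1H_d^{\mathsf T}K_2$ for every $d$.

But $H_{M-1}$ and $H_{M-2}$ are the matrix units at $(0,M-1)$ and $(0,M-2)$. They have the same range, while their transposes do not. This contradiction leaves $\mathcal G^0=SL_N(\mathbb C)$.
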